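# A short proof of quasistatic existence in dislocation-free finite plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence theorem of Kružík, Melching and Stefanelli for incrementally approximable quasistatic evolutions. It uses neither the open mapping theorem for maps of finite distortion, nor Sobolev regularity of inverse maps, nor Jones's extension theorem, nor a generalized Helly principle. It covers the endpoint exponent $q_p=d(d-1)$. The original statement omits a condition on the resultant force and is false without it. We supply this condition and show that it is sharp.

## 1. The theorem

Stefanelli [St] proved existence for the static problem of finite plasticity with compatible plastic strain. Kružík, Melching and Stefanelli [KMS, Theorem 2.4] treated the quasistatic problem, and I know of no other proof of their theorem. All references to [KMS] are to the arXiv version.

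### Setting

We write $u,p$ for the elastic and plastic deformations $y_{\rm e},y_{\rm p}$ of [KMS]. Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded, simply connected Lipschitz domain. Let $\Gamma\subset\partial\Omega$ be relatively open, with $|\Gamma|:=\mathcal H^{d-1}(\Gamma)>0$. Fix $\varepsilon,\delta,T>0$ and
$$q_e>d,\qquad q_p\ge d(d-1),\qquad \frac1q:=\frac1{q_e}+\frac1{q_p}<1 .$$

Put $\rho_\omega=\operatorname{dist}(\cdot,\mathbb R^d\setminus\omega)$. The Jones class $\mathcal J$ consists of the bounded open sets $\omega$ in which any two points $\xi,\eta$ with $0<|\xi-\eta|<\delta$ are joined by a Lipschitz curve $\gamma$ satisfying
$$\operatorname{length}\gamma\le\frac{|\xi-\eta|}{\varepsilon},\qquad \rho_\omega(\gamma(s))\ge\varepsilon\,\frac{|\gamma(s)-\xi|\,|\gamma(s)-\eta|}{|\xi-\eta|}\quad\text{for all }s. \tag{J}$$

Using continuous representatives, define
$$\mathcal P=\Big\{p\in W^{1,q_p}(\Omega;\mathbb R^d):\ \det\nabla p=1\text{ a.e.},\ \ |p(\Omega)|\ge|\Omega|,\ \ \int_\Omega p=0\Big\},$$
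$$\mathcal Q=\big\{z=(u,p):\ p\in\mathcal P,\ \ p(\Omega)\in\mathcal J,\ \ u\in W^{1,q_e}(p(\Omega);\mathbb R^d)\big\}.$$
We always write $\omega=p(\Omega)$ and $y=u\circ p$, and likewise with indices. Convergence $z_n\to z$ in $\mathcal Q$ means that $p_n\rightharpoonup p$ in $W^{1,q_p}(\Omega)$ and $u_n\rightharpoonup u$ in $W^{1,q_e}(K)$ for every open $K\Subset\omega$.

The energy and the dissipation are
$$\mathcal E(t,z)=\mathcal F(t,z)+\int_\Omega W_p(\nabla p),\qquad \mathcal F(t,z)=\int_\omega W_e(\nabla u)+\int_\Gamma|y-x|\,d\mathcal H^{d-1}-\langle\ell(t),y\rangle,$$
$$\mathcal D(p,\hat p)=\int_\Omega D\big(\nabla\hat p\,(\nabla p)^{-1}\big).$$
The total $\mathcal D$-variation of $p(\cdot)$ on $[s,t]$ is denoted by $\operatorname{Diss}(p;s,t)$. The hypotheses are as follows.

* $W_e:\mathbb R^{d\times d}\to\mathbb R$ and $W_p:\mathrm{SL}(d)\to\mathbb R$ are finite convex functions of the minors. For some $c>0$,
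$$c|F|^{q_e}-\tfrac1c\le W_e(F)\le\tfrac1c(1+|F|^{q_e}),\qquad W_p(F)\ge c|F|^{q_p}-\tfrac1c .$$
* $D(F)=\widehat D(F,\operatorname{cof}F)$ on $\mathrm{SL}(d)$, where $\widehat D$ is convex and lower semicontinuous with values in $[0,\infty]$. Moreover $D(I)=0$ and $D(FG)\le D(F)+D(G)$, so $\mathcal D$ satisfies the triangle inequality.
* $\ell\in W^{1,1}(0,T;W^{1,q}(\Omega;\mathbb R^d)^*)$. The resultant force $R(t)$, defined by $R(t)\cdot a=\langle\ell(t),a\rangle$ for constant vectors $a$, satisfies
$$|R(t)|<|\Gamma|\qquad\text{for all }t\in[0,T]. \tag{L}$$

A state $z$ is *stable at $t$* if $\mathcal E(t,z)\le\mathcal E(t,\hat z)+\mathcal D(p,\hat p)$ for all $\hat z\in\mathcal Q$. It is *semistable at $t$* if this holds whenever $\hat p=p$.

Given $z^0$ and a partition $0=t_0<\dots<t_N=T$, an *incremental solution* is the right-continuous piecewise constant interpolant of states
$$z^i\in\operatorname*{argmin}_{z\in\mathcal Q}\big(\mathcal E(t_i,z)+\mathcal D(p^{i-1},p)\big),\qquad i=1,\dots,N.$$

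**Theorem.** *Let $z^0\in\mathcal Q$ be stable at $0$, and let $\Pi_n$ be partitions with fineness tending to $0$. After passing to a subsequence, there are incremental solutions $z_n$ on $\Pi_n$, a map $z:[0,T]\to\mathcal Q$ with $z(0)=z^0$, and a nondecreasing $V:[0,T]\to[0,\infty)$ with the following properties.*

**(i)** *For nodes $s\le t$ of $\Pi_n$, the state $z_n(t)$ is stable at $t$, and*
$$\mathcal E(t,z_n(t))+\operatorname{Diss}(p_n;s,t)\le\mathcal E(s,z_n(s))-\int_s^t\langle\dot\ell,y_n\rangle .$$

**(ii)** *For all $s\le t$, we have $\operatorname{Diss}(p_n;0,t)\to V(t)$ and $\operatorname{Diss}(p;s,t)\le V(t)-V(s)$. For every $t$, a $t$-dependent subsequence of $z_n(t)$ converges to $z(t)$ in $\mathcal Q$.*

**(iii)** *The function $\langle\dot\ell,y\rangle$ is integrable. For every $t$, the state $z(t)$ is semistable at $t$, and*
$$\mathcal E(t,z(t))+V(t)\le\mathcal E(0,z^0)-\int_0^t\langle\dot\ell,y\rangle .$$

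**(iv)** *If the dissipation distance is nondegenerate, meaning $D(F)>0$ for $F\ne I$, then the whole sequence $p_n(t)$ converges weakly to $p(t)$ in $W^{1,q_p}$ for every $t$.*

### Relation to the statement in [KMS]

Properties (i)–(iv) are the conclusions of [KMS, Theorem 2.4], with $V$ in place of their $\delta(\cdot)$. Three points need comment.

1. Condition (L) is missing in [KMS], and **the theorem is false without it**. It is false even with "$\le$" in (L). Section 7 gives counterexamples. It also shows that the coercivity bound on which the proof in [KMS] rests fails whenever (L) does.
2. Two standard properties of dissipation distances are used tacitly in [KMS]. Lower semicontinuity of $\widehat D$ is used in their Lemma 3.4. Nondegeneracy is required by the Helly principle they invoke. We need the latter only for (iv).
3. Property (i) is stated in the form proved in [KMS]. Their Definition 2.3 prints $y$ for $y_n$ in the integral. It also prints stability at all times rather than at nodes, which is impossible in general (Section 7).

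### What is new

The contribution is the proof, together with the sharp condition (L).

| Task | In [KMS] | Here |
|---|---|---|
| $p$ is a homeomorphism | Open mapping theorem for finite distortion, for $q_p>d(d-1)$ | Morrey's inequality on hyperplanes, Fatou's lemma and degree, for $q_p\ge d(d-1)$ |
| $\mathcal Q$ is closed | Hausdorff convergence of closures and of boundaries | Convergence of the function $\rho_{\omega_n}$ |
| $\mathcal D$ is lower semicontinuous | Sobolev regularity of inverses, compactness on moving domains | Cramer's rule |
| Semistability | Jones's extension theorem, recovery sequences | Fixed smooth competitors, whose density is proved directly |
| Limit in time | Generalized Helly principle, Dunford–Pettis | Helly's theorem for monotone functions, Fatou's lemma |

Several ideas are borrowed.

* Slicing is a standard way to estimate preimages. Dutta and Schlömerkemper [DS] use it to obtain openness at the endpoint exponent for $d\ge3$, also for compressible maps. The passage from small fibres to openness by degree is classical; see [HK, Kr].
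* The statement of Lemma 2 follows from [Jo]. Our proof uses Lipschitz truncation [AF, Ha].
* Lemma 3 extends the two-dimensional div–curl remark in the introduction of [KMS].
* Section 5 follows the usual scheme for rate-independent systems [MM]. As in [KMS], the $t$-dependent subsequences are chosen by the device of [DFT].

## 2. Classical tools

Besides basic Sobolev space theory and the Hardy–Littlewood maximal theorem, we use three textbook facts. In the first two, $p\in W^{1,q_p}(\Omega;\mathbb R^d)$ and $\det\nabla p=1$ a.e.

**(A) Continuity and area formula** ([FG, Ch. 5], [HK]). Such maps are continuous, and weakly convergent sequences of them converge locally uniformly. Unless $d=q_p=2$, this is just Morrey's embedding. For Borel $\varphi\ge0$,
$$\int_\Omega\varphi(p)\,dx=\int_{\mathbb R^d}\varphi(\xi)\,\#p^{-1}(\xi)\,d\xi .$$

**(B) Degree** ([FG]). Let $U\Subset\Omega$ be an open box and $B$ an open ball disjoint from $p(\partial U)$. If $\varphi\in C_c(B)$ and $\int\varphi=1$, then $\deg(p,U,\zeta)=\int_U\varphi(p)\,dx$ for all $\zeta\in B$. If this degree is nonzero, then every continuous $\tilde p$ with $\sup_{\overline U}|\tilde p-p|<\operatorname{dist}(\zeta,p(\partial U))$ takes the value $\zeta$ in $U$.

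**(C) Minors** ([Da, Ch. 8]). Let $U\subset\mathbb R^d$ be bounded and open, and let $w_n\rightharpoonup w$ in $W^{1,d}(U;\mathbb R^N)$. Then the vector $m_n$ of all minors of $\nabla w_n$ converges in distributions to the corresponding vector $m$ for $w$. Consequently
$$\int_U\Phi(m)\le\liminf\int_U\Phi(m_n)$$
for every convex lower semicontinuous $\Phi$ with values in $[0,\infty]$.

To see the consequence, take $U'\Subset U$ and a mollifier $\kappa$ with small support. Since $m_n*\kappa\to m*\kappa$ pointwise on $U'$, Fatou and Jensen give $\int_{U'}\Phi(m*\kappa)\le\liminf\int_U\Phi(m_n)$. Now shrink the mollifier, apply Fatou again, and let $U'\uparrow U$.

By (A), the condition $|p(\Omega)|\ge|\Omega|$ is equivalent to $\#p^{-1}\le1$ a.e. This in turn is equivalent to $\int_\Omega\varphi(p)\le\int_{\mathbb R^d}\varphi$ for all $0\le\varphi\in C_c(\mathbb R^d)$. The last condition passes to limits, and so does $\det\nabla p=1$, by (C). Hence $\mathcal P$ is weakly sequentially closed, and every $p\in\mathcal P$ preserves measure:
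$$\int_\Omega\varphi(p)\,dx=\int_\omega\varphi\,d\xi . \tag{1}$$

Since $|\omega|=|\Omega|$, adding constants to $W_e$ and $W_p$ only shifts $\mathcal E$. We therefore assume that both are nonnegative, and replace their convex representatives by the positive parts.

## 3. Three lemmas

**Lemma 1.** *Every $p\in\mathcal P$ is a homeomorphism onto an open set. If $p_n\rightharpoonup p$ in $\mathcal P$, then every compact subset of $\omega$ lies in $\omega_n$ for large $n$. If moreover all $\omega_n\in\mathcal J$, then $\omega\in\mathcal J$.*

*Proof. Step 1: for each $\xi$ and $j$, almost every hyperplane $H=\{x_j=s\}$ misses $p^{-1}(\xi)$.*

Let $E_k=\{x\in\Omega:|p(x)-\xi|^d<1/k\}$. By (1), $k|E_k|\le|B(0,1)|$. By Fubini and Fatou, almost every $H$ satisfies
$$\liminf_{k\to\infty}k\,\mathcal H^{d-1}(E_k\cap H)<\infty\qquad\text{and}\qquad p|_H\in W^{1,d(d-1)}(\Omega\cap H).$$
Suppose that such an $H$ contains a point $a$ with $p(a)=\xi$. For $x\in H$ near $a$, Morrey's inequality in dimension $d-1$ gives
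$$|p(x)-\xi|^d\le C|x-a|^{d-1}\,\|\nabla p\|^d_{L^{d(d-1)}(H\cap B(a,|x-a|))}=o(|x-a|^{d-1}).$$
So for every $\Lambda>0$ and all large $k$, the set $E_k$ contains the disc $\{x\in H:|x-a|^{d-1}<\Lambda/k\}$. Thus $k\,\mathcal H^{d-1}(E_k\cap H)\to\infty$, a contradiction.

*Step 2: openness.* Let $a\in\Omega$ and $\xi=p(a)$. By Step 1, $a$ lies in arbitrarily small open boxes $U\Subset\Omega$ with $2r:=\operatorname{dist}(\xi,p(\partial U))>0$. Apply (B) on $B=B(\xi,r)$ with $\varphi\ge0$ and $\varphi(\xi)>0$. The degree is positive, so $B\subset p(U)$, and $B\subset p_n(U)$ for large $n$.

Hence $p$ is open, and the assertion on compact sets follows by a finite covering. An open map with $\#p^{-1}\le1$ a.e. is injective, because disjoint neighbourhoods of two points in one fibre would have images sharing a ball. So $p$ is a homeomorphism onto $\omega$.

*Step 3: $\rho_{\omega_n}\to\rho_\omega$ locally uniformly.* These functions are 1-Lipschitz, and Step 2 gives $\liminf\rho_{\omega_n}\ge\rho_\omega$. It therefore suffices to show that $\rho_{\omega_n}(\xi)\to0$ for $\xi\notin\omega$.

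Suppose instead that $B(\xi,2r)\subset\omega_n$ along a subsequence. Put $a_n=p_n^{-1}(\xi)$ and $K_n=p_n^{-1}(\overline B(\xi,r))$, a compact subset of $\Omega$. We claim that
$$\inf_n\operatorname{dist}(a_n,\partial\Omega)>0. \tag{2}$$
The segment from $a_n$ to a nearest point of $\partial\Omega$ leaves $K_n$ before it ends. If $q_p>d$, Morrey's embedding therefore gives $r\le C\operatorname{dist}(a_n,\partial\Omega)^{1-d/q_p}$, which proves (2). By (2), a subsequence of $a_n$ converges to some $a\in\Omega$. Then $\xi=p(a)\in\omega$, a contradiction.

*Step 4: the Jones condition.* Let $\xi,\eta\in\omega$ with $0<|\xi-\eta|<\delta$. For large $n$ both points lie in $\omega_n$, where they are joined by a curve $\gamma_n$ satisfying (J). Parametrize $\gamma_n$ on $[0,1]$ with constant speed. By Arzelà–Ascoli, a subsequence converges uniformly to a Lipschitz curve $\gamma$.

By Step 3, $\gamma$ satisfies (J) for $\omega$, and the second inequality in (J) shows that $\gamma$ stays in $\omega$. Finally, $\omega$ is bounded if $q_p>d$, by Morrey's embedding.

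The only case with $q_p\le d$ is $d=q_p=2$. For that case, (2) and the boundedness of $\omega$ are proved in Section 6. ∎

**Lemma 2.** *If $\omega\in\mathcal J$, then the restrictions of functions in $C_c^\infty(\mathbb R^d)$ are dense in $W^{1,q_e}(\omega)$.*

*Proof.* By Meyers–Serrin, it suffices to approximate a scalar $u\in C^\infty(\omega)\cap W^{1,q_e}(\omega)$. With $M$ the maximal operator, put $h=M(1_\omega|\nabla u|)+1_\omega|u|\in L^{q_e}(\mathbb R^d)$. We claim that
$$|u(\xi)-u(\eta)|\le C|\xi-\eta|\,\big(h(\xi)+h(\eta)\big)\qquad(\xi,\eta\in\omega). \tag{3}$$
This is clear if $|\xi-\eta|\ge\delta$. Otherwise, parametrize the curve in (J) by arclength on $[0,L]$ and set
$$r(s)=\tfrac\varepsilon2\min\{|\gamma(s)-\xi|,|\gamma(s)-\eta|\}.$$
The larger of these two distances is at least $|\xi-\eta|/2$, so (J) gives $B_s:=B(\gamma(s),r(s))\subset\omega$. Thus, for each $|b|<1$, the curve $\gamma(s)+r(s)b$ joins $\xi$ to $\eta$ in $\omega$. Integrating $\nabla u$ along it and averaging over $b$ gives
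$$|u(\xi)-u(\eta)|\le(1+\varepsilon)\int_0^L\Big(\frac1{|B_s|}\int_{B_s}|\nabla u|\Big)ds .$$
Each $B_s$ lies in a ball of radius $(1+2/\varepsilon)r(s)$ centred at $\xi$ or at $\eta$. So the inner average is at most $C(h(\xi)+h(\eta))$. Since $L\le|\xi-\eta|/\varepsilon$, this proves (3).

On $\omega\cap\{h\le\lambda\}$, the function $u$ is therefore $2C\lambda$-Lipschitz and bounded by $\lambda$. Extend it from this set to a function $u_\lambda$ on $\mathbb R^d$ with the same bounds. Since $\nabla u_\lambda=\nabla u$ a.e. on this set,
$$\|u-u_\lambda\|^{q_e}_{W^{1,q_e}(\omega)}\le C\int_{\{h>\lambda\}}h^{q_e}\to0\qquad(\lambda\to\infty).$$
It remains to cut off $u_\lambda$ away from the bounded set $\omega$ and mollify. ∎

For $(u,p)\in\mathcal Q$, we now have $y\in W^{1,q}(\Omega)$ with
$$\|y\|_{L^{q_e}(\Omega)}=\|u\|_{L^{q_e}(\omega)},\qquad\|\nabla y\|_{L^q(\Omega)}\le\|\nabla u\|_{L^{q_e}(\omega)}\|\nabla p\|_{L^{q_p}(\Omega)}. \tag{4}$$
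For $u\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ this follows from the chain rule, Hölder's inequality and (1). Lemma 2 gives the general case. By (4) and the growth of $W_e$, the functional $\mathcal F(t,\cdot,p)$ is finite and strongly continuous on $W^{1,q_e}(\omega)$.

**Lemma 3.** *$\mathcal D$ is weakly sequentially lower semicontinuous on $\mathcal P\times\mathcal P$.*

*Proof.* Let $F,G\in\mathrm{SL}(d)$. By Cramer's rule, $(GF^{-1})_{ij}$ is the determinant of $F$ with its $j$-th row replaced by the $i$-th row of $G$. Also $\operatorname{cof}(GF^{-1})=(FG^{-1})^T$. So every entry of $GF^{-1}$ and of its cofactor matrix is, up to a fixed sign, a $d\times d$ minor of the $2d\times d$ matrix $\binom FG$. Apply (C) to $(p,\hat p):\Omega\to\mathbb R^{2d}$. ∎

## 4. Compactness

**Proposition 4.** *There is a constant $C_0$ such that, for all $t$ and all $z\in\mathcal Q$,*
$$\|\nabla u\|_{L^{q_e}(\omega)}^{q_e}+\|\nabla p\|_{L^{q_p}(\Omega)}^{q_p}+\|y\|_{W^{1,q}(\Omega)}\le C_0\big(\mathcal E(t,z)+C_0\big). \tag{5}$$
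*Suppose that $t_n\to t$ and $\sup_n\mathcal E(t_n,z_n)<\infty$. Then a subsequence converges in $\mathcal Q$ to some $z\in\mathcal Q$, and along it*
$$y_n\rightharpoonup y\ \text{ in }W^{1,q}(\Omega),\qquad\mathcal E(t,z)\le\liminf\mathcal E(t_n,z_n).$$
*If each $z_n$ is semistable at $t_n$, then $z$ is semistable at $t$.*

*Proof. Coercivity.* Let $A$ be the sum of the first two terms in (5), and let $\bar y$ be the mean of $y$ over $\Gamma$. By Poincaré's inequality and (4), $\|y-\bar y\|_{W^{1,q}}\le CA^{1/q}$. Writing $\langle\ell,y\rangle=\langle\ell,y-\bar y\rangle+R\cdot\bar y$, we obtain
$$\mathcal E(t,z)\ge cA-CA^{1/q}+\Big(|\Gamma|-\max_{[0,T]}|R|\Big)|\bar y|-C .$$
Since $q>1$ and (L) holds, this proves (5).

*Convergence.* By (5), $p_n$ is bounded in $W^{1,q}_{}{}^{\!}$-independent fashion in $W^{1,q_p}$, and $y_n$ is bounded in $W^{1,q}$. The latter space embeds in $L^{q_e}$ because $q_p\ge d$. So $\|u_n\|_{W^{1,q_e}(\omega_n)}$ is bounded, by (4) and (5). Lemma 1 and a diagonal argument give a subsequence converging to some $z\in\mathcal Q$.

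Since $q_e>d$, we have $u_n\to u$ locally uniformly in $\omega$. Thus $y_n\to y$ pointwise, hence weakly in $W^{1,q}$, hence strongly in $L^1(\Gamma)$. So the boundary and load terms converge. Apply (C) to $u_n$ on $K\Subset\omega$ and let $K\uparrow\omega$. This gives $\mathcal F(t,z)\le\liminf\mathcal F(t_n,z_n)$. Applying (C) to $p_n$ as well gives the same inequality for $\mathcal E$.

*Semistability.* A fixed $v\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ is a competitor for every $n$. The finite hardening terms cancel, so
$$\mathcal F(t,u,p)\le\liminf\mathcal F(t_n,u_n,p_n)\le\lim\mathcal F(t_n,v,p_n)=\mathcal F(t,v,p).$$
For the last equality, note that $v\circ p_n\rightharpoonup v\circ p$ in $W^{1,q}$. By (1), the elastic term equals $\int_\Omega W_e(\nabla v(p_n))\,dx$, which converges by dominated convergence. By Lemma 2 and the continuity of $\mathcal F(t,\cdot,p)$, the inequality extends to all $v\in W^{1,q_e}(\omega;\mathbb R^d)$. ∎

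## 5. Proof of the theorem

Suppose first that $\mathcal E(0,z^0)=\infty$. By stability, the incremental functional starting from $z^0$ is then identically $+\infty$ at every time. So $z_n\equiv z\equiv z^0$ and $V\equiv0$ satisfy all the assertions. From now on, let $\mathcal E(0,z^0)<\infty$.

**Step 1: the discrete problem.** By induction, the minimizers $z^i$ exist and have finite energy. Indeed, $z^{i-1}$ is a competitor of finite cost, and the direct method applies by Proposition 4 and Lemma 3. Minimality and the triangle inequality show that $z^i$ is stable at $t_i$.

Put $\alpha_i=\mathcal E(t_i,z^i)+C_0\ge0$. Comparison with $z^{i-1}$, followed by (5), gives
$$\alpha_i+\mathcal D(p^{i-1},p^i)\le\alpha_{i-1}-\int_{t_{i-1}}^{t_i}\langle\dot\ell,y^{i-1}\rangle\le\alpha_{i-1}\Big(1+C_0\int_{t_{i-1}}^{t_i}\|\dot\ell\|\Big).$$
By the triangle inequality, the dissipation of the interpolant is the sum of its jumps. So summing the first inequality proves (i).

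Iterating gives $\alpha_i\le\alpha_0\exp(C_0\int_0^T\|\dot\ell\|)$. By (5) and (i), the quantities $\|p_n(t)\|_{W^{1,q_p}}$, $\|y_n(t)\|_{W^{1,q}}$ and $V_n(t):=\operatorname{Diss}(p_n;0,t)$ are therefore bounded uniformly in $n$ and $t$.

**Step 2: the limit.** By Helly's theorem for monotone real functions, we may assume that $V_n\to V$ pointwise. Let $S\subset[0,T]$ be a countable dense set containing $0$ and the discontinuities of $V$. By a diagonal argument, we may also assume that $p_n(t)$ converges weakly for every $t\in S$. The sequence is now fixed.

Choose an everywhere defined representative of $\dot\ell$. Put $\theta_n=-\langle\dot\ell,y_n\rangle$ and $\theta=\limsup_n\theta_n$. These functions are measurable and dominated by $C\|\dot\ell\|$.

Fix $t$, and let $\tau_n$ be the last node of $\Pi_n$ in $[0,t]$. Then $\tau_n\to t$, $z_n(t)=z_n(\tau_n)$ and $V_n(t)=V_n(\tau_n)$. Take a subsequence along which $\theta_n(t)\to\theta(t)$, and apply Proposition 4 to $(\tau_n,z_n(t))$ along it. Call the limit $z(t)$.

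Then $z(0)=z^0$, the state $z(t)$ is semistable at $t$, and $\theta(t)=-\langle\dot\ell(t),y(t)\rangle$. By (i) and Fatou's lemma,
$$\mathcal E(t,z(t))+V(t)\le\mathcal E(0,z^0)+\limsup_n\int_0^{\tau_n}\theta_n\le\mathcal E(0,z^0)+\int_0^t\theta .$$
This proves (iii).

**Step 3: the dissipation.** Let $s<t$, and let $\pi_s,\pi_t$ be any weak subsequential limits of $p_n(s)$ and $p_n(t)$. We claim that
$$\mathcal D(\pi_s,\pi_t)\le V(t)-V(s). \tag{6}$$
If $s\in S$ or $t\in S$, both limits are attained along a common subsequence. Then (6) follows from Lemma 3 and the bound $\mathcal D(p_n(s),p_n(t))\le V_n(t)-V_n(s)$. In general, insert a point of $S\cap(s,t)$ and use the triangle inequality. Summing (6) over a partition of $[s,t]$ completes the proof of (ii).

For (iv), only $t\notin S$ needs attention. Choose $s_k\uparrow t$ such that $p(s_k)$ converges weakly to some $p^*\in\mathcal P$. By (6), Lemma 3 and the continuity of $V$ at $t$, every $\pi_t$ satisfies $\mathcal D(p^*,\pi_t)=0$. Nondegeneracy gives $\nabla\pi_t=\nabla p^*$, and the zero means give $\pi_t=p^*$. So the bounded sequence $p_n(t)$ has only one weak subsequential limit, and it converges weakly to $p(t)$. ∎

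## 6. The case $d=q_p=2$ of Lemma 1

*Proof of (2).* Take $\varphi\in C_c^\infty(B(\xi,2r))$ equal to $1$ on $\overline B(\xi,r)$. The functions $w_n=\varphi\circ p_n$ have compact support in $\Omega$. Extended by zero, they are continuous and bounded in $W^{1,2}(\mathbb R^2)$.

Let $\operatorname{dist}(a_n,\partial\Omega)<s<r$. The circle $\partial B(a_n,s)$ meets $K_n$, which is connected, contains $a_n$ and has area $\pi r^2$. It also meets $\mathbb R^2\setminus\Omega$, which is unbounded and, since $\Omega$ is bounded and simply connected, connected. So $w_n$ takes both values $1$ and $0$ on this circle. For a.e. such $s$, Cauchy–Schwarz gives
$$1\le2\pi s\int_{\partial B(a_n,s)}|\nabla w_n|^2 .$$
Dividing by $s$ and integrating yields $\log\big(r/\operatorname{dist}(a_n,\partial\Omega)\big)\le C$. ∎

*Proof that $\omega$ is bounded.* Suppose not. Since $\omega$ is connected, each $\xi\in\omega$ is at distance $\delta/2$ from some $\eta\in\omega$. The curve constructed in Step 4 contains a point equidistant from $\xi$ and $\eta$. By (J), this point lies within $\delta/(2\varepsilon)$ of $\xi$, and $\rho_\omega\ge\varepsilon\delta/8$ there. Hence $\omega$ contains infinitely many disjoint balls of radius $\varepsilon\delta/8$. This contradicts $|\omega|=|\Omega|$. ∎

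## 7. Why the corrections are needed

**Condition (L) cannot be omitted.** Let $(u,p)$ have finite energy. For $s>0$, translating $u$ gives
$$\mathcal E(t,u+sR(t),p)\le\mathcal E(t,u,p)+s|R(t)|\,\big(|\Gamma|-|R(t)|\big).$$
Thus a bound on the energy controls $y$ only if (L) holds. The estimate of the load in [KMS, §3.2] bounds $\|y\|_{W^{1,q}}$ by gradients alone and overlooks these translations.

If $|R(t)|>|\Gamma|$, the right side tends to $-\infty$ as $s\to\infty$, and the same happens at nearby times. Then no state of finite energy is semistable at $t$. Moreover, fine partitions admit no incremental solution starting from finite energy.

All the other hypotheses are compatible with this situation. Let $\Omega$ be a ball, take $\varepsilon,\delta$ so small that $\Omega\in\mathcal J$, and choose any admissible $W_p$ and $D$. With the Frobenius norm, set
$$W_e(F)=|F|^{q_e},\qquad\langle\ell(t),y\rangle=\lambda t\int_\Omega y_1\,dx,\qquad\lambda>0 .$$
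In this section subscripts denote components. Let $z^0$ minimize $\mathcal E(0,\cdot)$. It exists by Proposition 4 with zero load, has finite energy, and is stable at $0$. If $\lambda T|\Omega|>|\Gamma|$, the conclusion of the theorem fails.

**The inequality in (L) must be strict.** In the same example, let $\lambda T|\Omega|=|\Gamma|$. For any $(u,p)$ of finite energy,
$$\lim_{s\to\infty}\mathcal E\big(T,(u_1+s)e_1,p\big)=\mathcal E(T,u,p)-\int_\omega\big(|\nabla u|^{q_e}-|\nabla u_1|^{q_e}\big)-\int_\Gamma\big(|y-x|-(y_1-x_1)\big).$$
Semistability at $T$ would force both nonnegative integrands to vanish. The first then makes $y_2$ constant, and the second gives $y_2=x_2$ on $\Gamma$. This is impossible on an open piece of a sphere, so (iii) fails.

**Discrete stability can be required only at nodes.** In the same example, for any $\lambda>0$, a finite-energy state that is semistable at $t$ satisfies
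$$-\operatorname{div}\big(q_e|\nabla u|^{q_e-2}\nabla u_1\big)=\lambda t\quad\text{in }\omega .$$
So no such state is stable at two different times.
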